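\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Open Question}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\nn}{\mathsf n}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Crystallization at every density]{On crystallization at every density for potentials that are not completely monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be the hexagonal, $E_8$ or Leech lattice, and let $0<\beta<2$. We prove that there is an integer $k$ such that $\Lambda$ minimizes the energy of
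\[
V(r)=F(r^\beta)
\]
at every density and among all point configurations, whenever $F$ is $k$-times monotone. For $\beta=2$ no such $k$ exists. In particular, universal optimality extends to the finite-range potentials $(1-r)_+^n$ with $n$ large. We also solve the periodic minimization problem at every density for the non-monotone potentials
\[
V(r)=e^{-r^\beta}-be^{-ar^\beta},\qquad 0<a<1,\quad b>0\ \text{small},
\]
which include the stiff Morse potentials. The proofs start from the optimality of $\Lambda$ for Gaussians. In the plane this is Montgomery's theorem for lattices, and a 2026 preprint of OpenAI for general configurations. The results answer two questions of B\'etermin and Petrache and part of a third.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\CC\subset\R^d$ be a periodic configuration, that is, a union of $N$ distinct translates $x_j+\Gamma$ of a lattice $\Gamma$. Its density is $\rho=N/\operatorname{vol}(\R^d/\Gamma)$. The crystallization problem for a pair potential $V$ at density $\rho$ is
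\begin{equation}\label{E}
\min_{\CC}E_V(\CC),\qquad\text{where}\quad E_V(\CC):=\frac1N\sum_{j=1}^N\sum_{y\in\CC\setminus\{x_j\}}V(|x_j-y|);
\end{equation}
see the review \cite{BL}. More generally, a locally finite set $\CC$ has density $\rho$ if $\#(\CC\cap B_R)/|B_R|\to\rho$, where $B_R=B(0,R)$. For $V\ge0$ its energy is defined as
\[
\liminf_{R\to\infty}\frac1{\#(\CC\cap B_R)}\sum_{x\ne y\in\CC\cap B_R}V(|x-y|).
\]

Throughout the paper $d\in\{2,8,24\}$, and $\Lambda$ is the hexagonal, $E_8$ or Leech lattice respectively. We write $\Lambda_\rho$ for its dilate of density $\rho$, and $G_t(r)=e^{-tr^2}$. Our starting point is the following result.

\begin{thmA}
For all $t,\rho>0$ and every periodic configuration $\CC$ of density $\rho$,
\begin{equation}\label{G}
E_{G_t}(\CC)\ge E_{G_t}(\Lambda_\rho).
\end{equation}
\end{thmA}

For planar lattices this is due to Montgomery \cite{Mo}. The general statement was conjectured by Cohn and Kumar \cite{CK}. It was proved for $d=8,24$ by Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV}, and for $d=2$ in the recent preprint \cite{OA}.

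By Bernstein's theorem, \eqref{G} extends to every completely monotone function of $r^2$. This property is called universal optimality. The class it covers is thin: its nonconstant members are analytic, strictly positive and strictly decreasing, so none has finite range or an attractive well. This led to the following questions.

\begin{question}[B\'etermin--Petrache \cite{BP}; see also \cite{LW}]\label{Q1}\leavevmode
\begin{itemize}
\item Can the hexagonal lattice be optimal at every density for a potential which is not a positive mixture of Gaussians?
\item How negative can the inverse Laplace transform of such a potential be?
\item What is the largest class of such potentials?
\end{itemize}
\end{question}

\begin{question}[Luo--Wei \cite{LW}]\label{Q2}
Which non-monotone potentials have the hexagonal lattice as a minimizer?
\end{question}

These questions were posed for lattice competitors. In that setting B\'etermin and Petrache \cite{BP} gave a family of examples answering the first one. Luo and Wei \cite{LW} treated $(r^2-b/\alpha)e^{-\pi\alpha r^2}$ and differences of two Gaussians on a half-line of densities; see also \cite{DL}.

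Among general configurations, Heitmann and Radin \cite{HR} and Theil \cite{Th} proved planar crystallization for sticky and narrow wells, at the density that the well selects. S\"ut\H o \cite{Su} treated band-limited potentials at high density. For completely monotone potentials, local optimality is studied in \cite{CoS,Le} and planar uniqueness in \cite{FP}. Rigidity estimates for planar Wigner crystals are announced in \cite{MS}. On the line, convexity alone makes equal spacing optimal at every density \cite{Ve}. We know of no such criterion in higher dimensions which involves only finitely many derivatives. Theorem \ref{T1} provides one.

Let $k\ge2$. A function $F$ on $(0,\infty)$ with $F(\infty)=0$ is called \emph{$k$-monotone} if $(-1)^jF^{(j)}$ is nonnegative, nonincreasing and convex for $0\le j\le k-2$. By Williamson's theorem \cite{Wi}, this holds if and only if
\begin{equation}\label{W}
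F(y)=\int_0^\infty\Big(1-\frac y\lambda\Big)_+^{k-1}d\gamma(\lambda)\quad\text{for some measure }\gamma\ge0.
\end{equation}
Our main results are Theorems \ref{T1} and \ref{T2}. Uniqueness is always understood up to isometry.

\begin{theorem}\label{T1}
Let $0<\beta\le2$, and consider potentials $V(r)=F(r^\beta)$.
\begin{itemize}
\item If $\beta<2$, there is an integer $k=k(d,\beta)$ with the following property. For every $k$-monotone $F$ and every $\rho>0$, the lattice $\Lambda_\rho$ minimizes $E_V$ among all configurations of density $\rho$. If $0<E_V(\Lambda_\rho)<\infty$, it is the unique periodic minimizer.
\item If $\beta=2$, no such $k$ exists, even if the competitors are restricted to lattices.
\end{itemize}
\end{theorem}

The choice $\beta=1$ gives a criterion in the distance itself.

\begin{corollary}\label{C1}
Let $k=k(d,1)$. If $V(\infty)=0$ and $(-1)^jV^{(j)}\ge0$ for $0\le j\le k$, then $\Lambda$ is a ground state at every density. The same holds for the soft-sphere potential $(1-r)_+^n$, for every integer $n\ge k-1$.
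\end{corollary}

To our knowledge, these are the first nonzero bounded potentials of finite range in dimension $d\ge2$ for which a lattice is proved to be a ground state at every density. They settle the first item of Open Question \ref{Q1} among all configurations. For the second item, the positive part of the inverse Laplace transform need only exceed the negative part by an arbitrarily small proportion.

\begin{corollary}\label{C2}
Let $s>d/2$ and $\varepsilon>0$. For all sufficiently large $\nu$, the lattice $\Lambda$ is a ground state at every density for
\[
V(r)=\int_0^\infty e^{-tr^2}\,t^{s-1}\big(\varepsilon+\cos(\nu\log t)\big)\,dt .
\]
\end{corollary}

The second theorem concerns Open Question \ref{Q2}.

\begin{theorem}\label{T2}
Let $0<\beta<2$ and $0<a<1$. There is $b_0>0$ such that for $0<b\le b_0$ the potential
\[
V(r)=e^{-r^\beta}-be^{-ar^\beta}
\]
has a critical density $\rho_*>0$ with the following properties:
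\begin{itemize}
\item if $\rho\ge\rho_*$, the unique minimizer in \eqref{E} is $\Lambda_\rho$;
\item if $\rho<\rho_*$, the infimum in \eqref{E} equals $E_V(\Lambda_{\rho_*})$ and is not attained. It is approached by large pieces of $\Lambda_{\rho_*}$ separated by vacuum.
\end{itemize}
\end{theorem}

\begin{remark}
Up to scaling, the Morse potential $e^{-2\alpha(r-1)}-2e^{-\alpha(r-1)}$ is the case $\beta=1$, $a=1/2$, $b=2e^{-\alpha}$. So Theorem \ref{T2} covers all sufficiently large $\alpha$.
\end{remark}

\begin{remark}
We use Theorem A only as an inequality, one competitor at a time, and nothing from its proof. Our results for $d=8,24$, and for $d=2$ among lattices, therefore rest on published theorems alone. For general planar configurations they rest on the preprint \cite{OA}.
\end{remark}

\begin{remark}
The proof gives no useful numerical value of $k$ or $b_0$. Theorem \ref{T2} does not cover $\beta=2$. The third item of Open Question \ref{Q1} is answered only in part: the largest class contains the cones of Theorem \ref{T1}, but we do not characterize it.
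\end{remark}

The proof has a geometric part and an analytic part. First we show that the energy excess of any smooth, decaying potential is bounded by a multiple of one quantity, which measures defects and strain. This follows the scheme of Theil \cite{Th}, in which long bonds are compared with nearest-neighbour bonds. Since Gaussians span a dense set of potentials, \eqref{G} then improves itself to a bound that is linear in the same quantity. The remaining task is to make the resulting perturbation argument uniform as the density tends to $0$ or $\infty$. The condition $\beta<2$ enters at high density, as it does in Askey's criterion for positive definiteness \cite{As}.

Section 2 collects the local geometry of $\Lambda$. Section 3 proves the linear bound (Theorem \ref{T31}). Section 4 treats the high-density and low-density regions. Section 5 contains the proofs of Theorems \ref{T1} and \ref{T2}.

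\section{Preliminaries}

In Sections 2--4 we scale $\Lambda$ to have minimal distance $1$. Let $S$ be its set of minimal vectors and $\tau=\#S$. Constants $C,c>0$ never depend on the configuration. We use the following classical facts \cite[Chapters 4, 10, 13, 14 and 23]{CS}; the uniqueness in (a) is due to Bannai and Sloane.
\begin{itemize}
\item[(a)] A set of unit vectors with mutual distances at least $1$ has at most $\tau$ elements. If it has $\tau$ elements, it equals $QS$ for an orthogonal map $Q$.
\item[(b)] $S$ generates $\Lambda$, and the finite group $\Aut\Lambda$ is transitive on $S$. The matrices $ww^{\mathsf T}$, $w\in S$, span the symmetric matrices.
\item[(c)] Squared lengths in $\Lambda$ lie in $\frac12\Z$, and the covering radius is at most $1/\sqrt2$.
\end{itemize}
By (a), the open unit balls centred at $\{0\}\cup S$ cover the closed unit ball. Hence they cover a closed ball of some radius $r_1\in(1,1.1)$, which we fix. For $v\in S$ put $S(v)=\{w\in S:|w-v|=1\}$.

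\begin{lemma}\label{L21}
The set $S(v)$ spans $\R^d$. If $Q$ is orthogonal and $S(v)\subset Q\Lambda$, then either $Q\in\Aut\Lambda$, or $d=24$ and $s-v/2\in QS$ for some $s\in S$.
\end{lemma}

\begin{proof}
For $d=2$ the set $S(v)$ generates $\Lambda$. The same holds for $d=8$. Indeed, $v=w+(v-w)$, the roots at an obtuse angle to $v$ lie in $-S(v)\cup\{-v\}$, and every root orthogonal to $v$ is a difference of two elements of $S(v)$. Comparing covolumes gives $Q\Lambda=\Lambda$.

For $d=24$, rescale to minimal norm $4$ and use the standard coordinates, with $\sqrt8\,v=(4,4,0^{22})$. The elements of $\sqrt8\,S(v)$ of shape $(\pm4^2,0^{22})$ generate $4D_{24}$. Modulo $4D_{24}$, the vectors of $\sqrt8\Lambda$ with even coordinates form the Golay code, of dimension $12$. The $77$ octads through the first two coordinates occur in $S(v)$ and span a subcode of dimension $11$. Also, $\sqrt8\,S(v)$ contains vectors with odd coordinates. So $S(v)$ generates a sublattice of index at most $2$, which must be $L_0=\{z\in\Lambda:z\cdot v\in2\Z\}$.

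Choose $s\in S$ with $s\cdot v=1$. The nonzero classes of $L_0^*/L_0$ are those of $s$, $v/2$ and $s-v/2$. The vector $v/2$ has odd norm. So the even unimodular lattice $Q\Lambda$ is either $\Lambda$ or $L_0+\Z(s-v/2)$. Finally, $|s-v/2|^2=4$.
\end{proof}

Let $\CC$ be a periodic configuration; we call its points particles. The \emph{neighbours} of $x$ are the other particles $y$ with $|x-y|\le r_1$, written $y\sim x$. Let $\delta_0\in(0,(r_1-1)/10)$ be a small constant, to be fixed in Proposition \ref{P31}.

We call $x$ \emph{regular} if it has exactly $\tau$ neighbours, and they can be labelled $y_v$, $v\in S$, so that
\[
\max_{v\in S}|y_v-x-Qv|\le\delta_0
\]
for some orthogonal $Q$. Let $\delta(x)$ be the least value of this maximum, and call a minimizing $Q$ a \emph{frame} of $x$. A regular particle is at distance at least $0.9$ from all others.

\begin{lemma}\label{L22}
There is $\varepsilon_0\in(0,\delta_0)$ with the following property. Suppose that the particles in the closed ball $B(x,r_1)$ are $(1-\varepsilon_0)$-separated. Then at most $\tau$ neighbours of $x$ lie within distance $1+\varepsilon_0$. If $\tau$ of them do, $x$ is regular.
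\end{lemma}

\begin{proof}
Otherwise take counterexamples with $x=0$ and $\varepsilon_0\to0$, and pass to a limit. The limit is $1$-separated and has at least $\tau$ points on the unit sphere. By (a) these form a copy of $S$. By the choice of $r_1$, the ball contains no further point except $0$. So the late terms of the sequence are not counterexamples.
\end{proof}

\begin{lemma}\label{L23}
There are $C_0,c_0>0$, independent of $\delta_0$, with the following property. Let $R\ge1$. Call $x$ \emph{$R$-good} if all particles $y\in B(x,C_0R)$ are regular and $m:=\max\delta(y)\le c_0R^{-3}$. Then there are an orthogonal $Q$ and a \emph{chart} $\phi:\Lambda\cap B_R\to\CC$ such that
\[
\phi(0)=x,\qquad |\phi(v)-x-Qv|\le C_0R^2m .
\]
The image of $\phi$ contains every particle of $B(x,R-1)$. If it lies in the image of a chart of larger radius, then the transition map is the restriction of an isometry of $\Lambda$.
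\end{lemma}

\begin{proof}
Let $y$ be a particle with frame $Q$, and let $y'=y_v$ have frame $Q'$. Suppose that $y$ and all its neighbours are regular with $\delta\le m$, where $m$ is small. We claim that
\begin{equation}\label{frames}
\|Q'\gamma-Q\|\le Cm\quad\text{for some }\gamma\in\Aut\Lambda .
\end{equation}
The particles $y_w$, $w\in S(v)$, are neighbours of $y'$. Since $S(v)-v=-S(v)$, each vector of $QS(v)$ is within $3m$ of $Q'S$.

As $m\to0$, every limit of $Q^{-1}Q'$ therefore satisfies the hypothesis of Lemma \ref{L21}. The second alternative of that lemma would give a neighbour of $y'$ at distance close to $1/2$ from the regular particle $y_s$, which is impossible. Hence $Q^{-1}Q'\gamma$ is close to the identity for some $\gamma$. It then moves each vector of the spanning set $S(v)$ by at most $3m$, and \eqref{frames} follows.

Now join $0$ to $v\in\Lambda\cap B_R$ by at most $CR$ steps in $S$, and follow the corresponding neighbours from $x$. By \eqref{frames}, after $i$ steps the frame has drifted by $O(im)$ and the position by $O(i^2m)$. This defines $\phi(v)$. It is the only particle within $1/10$ of $x+Qv$ if $c_0$ is small.

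By (c), any particle of $B(x,R-1)$ is at distance less than $0.9$ from some $\phi(v)$, and so equals it. A transition map changes squared distances by $O(R\cdot R^2\cdot c_0R^{-3})$, which is less than $1/2$ for small $c_0$. By (c) it preserves distances. It is therefore the restriction of an isometry that maps $\{0\}\cup S$ into $\Lambda$, and such an isometry preserves $\Lambda$.
\end{proof}

For $u:\Lambda\to\R^d$, $q\in\Lambda$ and $w\in S$, define the linear strain
\[
e_{q,w}(u)=w\cdot\big(u(q+w)-u(q)\big).
\]
An \emph{infinitesimal motion} is an affine map whose linear part is skew.

\begin{lemma}\label{L24}
For every $u$ and $R\ge1$ there is an infinitesimal motion $\mathbf m$ such that
\[
\max_{|v|\le R}|u(v)-\mathbf m(v)|\le CR^2\max_{|q|\le CR,\ w\in S}|e_{q,w}(u)| .
\]
\end{lemma}

\begin{proof}
Suppose first that all strains of $u$ vanish. If $v\in S(w)$, each coset of $\Z v+\Z w$ is a triangulated plane. Triangles are rigid, so the component of $u$ parallel to this plane is affine on the coset. Hence
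\[
v\cdot\big(u(q+w)-2u(q)+u(q-w)\big)=0 .
\]
Since $S(w)$ spans, $u$ is affine on each lattice line of direction $w\in S$. As $S$ generates $\Lambda$, $u$ is a polynomial, and $\partial_w^2u=0$ for all $w\in S$. By (b), $u$ is affine. Its linear part $A$ satisfies $w\cdot Aw=0$ on $S$, so $A$ is skew by (b).

The space of all maps $u$ is the algebraic dual of the space of finitely supported functionals. So a finitely supported functional that vanishes whenever all strains vanish is a finite linear combination of strains. Apply this to the coordinates of $u|_{\Lambda\cap B_2}$ modulo infinitesimal motions. This proves the lemma for $R\le2$.

For larger $R$, use translates of this estimate along paths of at most $CR$ steps in $S$. Consecutive balls of radius $2$ share an affinely spanning set of lattice points. So the linear parts of the local motions drift by $O(R)$ times the maximal strain, and their values by $O(R^2)$ times it.
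\end{proof}

Write $\Av_x$ for the average over the particles of one period, and put $\nn(x)=\#(\CC\cap B(x,1/2))$.

\begin{lemma}\label{L25}
Let $R\ge1$, and let $Y\subset\CC$ be a periodic subset that contains every $x$ with $\nn(x)>1$. Then
\[
\Av_x\,1_Y(x)\,\#(\CC\cap B(x,R))\le CR^d\Av_x1_Y(x)\,\nn(x).
\]
Moreover, for every periodic $f\ge0$ on $\CC$,
\[
\Av_x1_{\{x\ \mathrm{regular}\}}\sum_{y\in\CC\cap B(x,R)}f(y)\le CR^d\Av_xf(x).
\]
\end{lemma}

\begin{proof}
A $1/2$-separated set has at most $CR^d$ points in a ball of radius $R$. This gives the second inequality, and it bounds the pairs in $Y\times(\CC\setminus Y)$. For pairs in $Y\times Y$, cut space into cubes $K$ of diameter less than $1/2$, and let $n_K=\#(Y\cap K)$. Then use $2n_Kn_{K'}\le n_K^2+n_{K'}^2$ and $n_K^2\le\sum_{x\in Y\cap K}\nn(x)$, and average over a large ball.
\end{proof}

\section{The stability of the Gaussian inequality}

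For a periodic configuration $\CC$ and a potential $h$, define the excess
\[
\EE(h)=E_h(\CC)-E_h(\Lambda).
\]
We shall often use the following comparison principle:
\begin{equation}\label{comp}
h\ge\tilde h,\ \text{with equality at all distances of }\Lambda\quad\Longrightarrow\quad\EE(h)\ge\EE(\tilde h).
\end{equation}
Put $\mathsf d(x)=\delta(x)^2$ if $x$ is regular, and $\mathsf d(x)=\nn(x)$ otherwise. Define the defect, the mean strain and their sum by
\[
\DD_0=\Av_x\mathsf d(x),\qquad \sigma=\Av_x1_{\{x\ \mathrm{regular}\}}\sum_{y\sim x}(|x-y|-1),\qquad\DD=\DD_0+|\sigma| .
\]
By Lemma \ref{L23}, $\DD_0=0$ only if $\CC$ is isometric to $\Lambda$.

We call $\CC$ \emph{admissible} if it has the density of $\Lambda$ and $\EE(G_t)\ge0$ for all $t>0$. By Theorem A the second condition follows from the first. The goal of this section is the following.

\begin{theorem}\label{T31}
Every admissible configuration satisfies
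\[
\int_1^2\EE(G_t)\,dt\ge c\,\DD .
\]
\end{theorem}

The proof rests on two propositions. Both hold for periodic configurations of any density.

\subsection{A potential that detects defects}

Given $A\ge1$, choose a smooth function $h_0\ge-1$ on $[0,\infty)$ such that
\begin{itemize}
\item $h_0=A$ on $[0,1-\varepsilon_0]$, $h_0\le0$ on $[1,\infty)$, and $h_0=0$ on $[1+\varepsilon_0,\infty)$;
\item $h_0(r)\ge-1+(r-1)^2$ for $|r-1|\le\varepsilon_0$, with equality for $|r-1|\le\varepsilon_0/2$.
\end{itemize}
Note that $E_{h_0}(\Lambda)=-\tau$.

\begin{proposition}\label{P31}
If $\delta_0$ is small and then $A$ is large, $\EE(h_0)\ge c\,\DD_0$.
\end{proposition}

\begin{proof}
Call a pair of particles \emph{close} if their distance is less than $1-\varepsilon_0$. Let $P$ be the number of ordered close pairs per particle. Let $Y$ be the set of particles within distance $r_1$ of a member of a close pair. The particles that belong to no close pair are $1/2$-separated, so $\Av1_Y\nn\le CP$. By Lemma \ref{L25},
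\[
\Av_x1_Y(x)\Big(\tau+\sum_{y\ne x}h_0(|x-y|)\Big)\ge(A-C)P,
\]
where $C$ does not depend on $A$.

For $x\notin Y$, Lemma \ref{L22} leaves two cases. Either the bracket is at least $1$, or $x$ is regular and the bracket is at least $\sum_{y\sim x}(|x-y|-1)^2$. For large $A$ we obtain
\begin{equation}\label{low}
\EE(h_0)\ge c\,\Av_x1_{\{x\ \mathrm{irregular}\}}\nn(x)+c\,\Av_x1_{\{x\ \mathrm{regular}\}}\sum_{y\sim x}(|x-y|-1)^2 .
\end{equation}

It remains to bound $\delta^2$ by the squared bond strains. Let $R_1-1$ be the radius of the strains that occur in Lemma \ref{L24} for $R=1$, and take $\delta_0\le c_0R_1^{-3}$. Suppose that all particles of $B(x,C_0R_1)$ are regular. Then $x$ has a chart $\phi$ of radius $R_1$. Put $u(v)=Q^{-1}(\phi(v)-x)-v$, so that $|u|\le Cm$ and
\[
e_{q,w}(u)=|\phi(q+w)-\phi(q)|-1+O(m^2).
\]
Apply Lemma \ref{L24}, and replace $Q$ by $Qe^{M}$, where $M=O(m)$ is the linear part of $\mathbf m$. This gives
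\[
\delta(x)\le C\max_{q,w}\big||\phi(q+w)-\phi(q)|-1\big|+Cm^2 .
\]
Square this and average, using Lemma \ref{L25}. The term $m^4$ contributes at most $C\delta_0^2\Av\delta^2$, where $C$ is independent of $\delta_0$. We fix $\delta_0$ so small that this is absorbed on the left.

Every other regular particle lies within a fixed distance of an irregular one. These particles are controlled by the first term of \eqref{low}.
\end{proof}

\subsection{The excess of a general potential}

Put $p=3d+9$. Let $\HH$ be the Banach space of continuous functions on $[0,\infty)$ that are $C^2$ on $[1/2,\infty)$ and satisfy $r^p(|h|+|h'|+|h''|)\to0$ at infinity. Its norm is
\[
\|h\|=\sup_{r\le1/2}|h|+\sup_{r\ge1/2}r^p\big(|h|+|h'|+|h''|\big).
\]
Define the virial
\[
\kappa(h)=\frac1\tau\sum_{v\in\Lambda\setminus\{0\}}|v|\,h'(|v|).
\]

\begin{proposition}\label{P32}
For every $h\in\HH$,
\[
|\EE(h)-\kappa(h)\sigma|\le C\|h\|\,\DD_0 .
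\]
In particular, $|\EE(h)|\le C\|h\|\,\DD$.
\end{proposition}

\begin{proof}
Let $R\ge1$, and suppose that $h$ is supported in $[0,2R]$, with $|h|\le1$ everywhere and $|h'|,|h''|\le1$ on $[1/2,\infty)$. We prove that
\begin{equation}\label{dyad}
|\EE(h)-\kappa(h)\sigma|\le CR^{3d+8}\DD_0 .
\end{equation}
The proposition then follows by a smooth dyadic partition of unity.

\emph{Step 1: the first variation.} The functional
\[
\ell(u)=\sum_{v\ne0}h'(|v|)\frac v{|v|}\cdot\big(u(v)-u(0)\big)
\]
vanishes on infinitesimal motions. By Lemma \ref{L24} and the Hahn--Banach theorem, there is $R'=CR\ge2R+2$ such that
\[
\ell(u)=\sum_{|q|\le R'-1,\ w\in S}c_{q,w}\,e_{q,w}(u),\qquad\sum|c_{q,w}|\le CR^{d+2}.
\]
Since $\ell$ is invariant under $\Aut\Lambda$, we may average the coefficients over this group. By transitivity, $\sum_qc_{q,w}$ is then independent of $w$. Testing with $u(v)=v$ gives
\begin{equation}\label{weight}
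\sum_qc_{q,w}=\kappa(h)\qquad(w\in S).
\end{equation}

\emph{Step 2: discarding particles near defects.} Call a particle \emph{good} if it is $R'$-good, and \emph{very good} if it is $C_1R'$-good. Here $C_1\ge5$ is so large that all particles within $2R'$ of a very good one are good.

Let $Y$ be the set of particles that are not very good. Each regular particle of $Y$ lies within $CR$ of some $y$ with $\mathsf d(y)\ge cR^{-6}$. Lemma \ref{L25} therefore gives
\begin{equation}\label{bad}
\Av1_Y\nn\le CR^{d+6}\DD_0 .
\end{equation}
By the same lemma, the particles that are not good contribute $O(R^{2d+6}\DD_0)$ to $\EE(h)$.

\emph{Step 3: expansion at good particles.} Choose charts $\phi_x$ of radius $R'$ periodically at the good particles. The displacement $u(v)=Q^{-1}(\phi_x(v)-x)-v$ satisfies $|u|\le CR^2m(x)$. By Taylor's formula,
\begin{align*}
\sum_{y\ne x}h(|x-y|)-E_h(\Lambda)&=\ell(u)+O(R^{d+4}m^2)\\
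&=\sum_{q,w}c_{q,w}\big(|\phi_x(q+w)-\phi_x(q)|-1\big)+O(R^{d+6}m^2).
\end{align*}
By Lemma \ref{L25}, the errors average to $O(R^{2d+6}\DD_0)$.

\emph{Step 4: regrouping by bonds.} Sum the main terms over the good $x$. The result is a sum of the numbers $|y-y'|-1$, over regular $y$ and $y'\sim y$, with weights of size $O(R^{2d+2})$.

Suppose that $y$ is very good. Let $\phi$ be its chart of radius $C_1R'$, and write $y'=\phi(w)$. The particles that contribute to the weight of $(y,y')$ are $x=\phi(-q)$ with $|q|\le R'-1$, and all of them are good. By Lemma \ref{L23}, the charts $\phi_x$ and $\phi(\cdot-q)$ differ by an element of $\Aut\Lambda$. So $x$ contributes exactly $c_{q,w}$, and by \eqref{weight} the weight is $\kappa(h)$.

By \eqref{bad}, replacing all remaining weights by $\kappa(h)$ costs $O(R^{3d+8}\DD_0)$. This proves \eqref{dyad}.
\end{proof}

Since $\kappa(G_1)<0$, Proposition \ref{P32} shows that
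\begin{equation}\label{sigma}
\sigma\le C\DD_0\quad\text{for admissible configurations}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T31}]
We first show that the functions $\int_1^2\psi(t)G_t\,dt$, with $\psi\in C[1,2]$, are dense in $\HH$. Let $\Theta\in\HH^*$ annihilate them, so that $\Theta(G_t)=0$ on $[1,2]$. The map $t\mapsto G_t$ is holomorphic from $\{\operatorname{Re}t>0\}$ into the complexification of $\HH$. Hence $\Theta(G_{1+i\omega})=0$ for all real $\omega$.

We have $\|G_{1+i\omega}\|\le C(1+\omega^2)$. So for $\varphi\in C_c^\infty(\R)$, Fourier inversion of $e^s\varphi(s)$ writes $\varphi(r^2)$ as a norm-convergent integral of the $G_{1+i\omega}$. The functions $\varphi(r^2)$ are dense in $\HH$, so $\Theta=0$.

Fix $h_1\in\HH$ with $\kappa(h_1)=1$. By Propositions \ref{P31} and \ref{P32},
\[
\DD\le C\big(|\EE(h_0)|+|\EE(h_1)|\big).
\]
Approximate $h_i$ within $\eta$ in $\HH$ by $\int_1^2\psi_i(t)G_t\,dt$. Since $\EE(G_t)\ge0$, Proposition \ref{P32} gives
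\[
\DD\le C\big(\|\psi_0\|_\infty+\|\psi_1\|_\infty\big)\int_1^2\EE(G_t)\,dt+C\eta\,\DD .
\]
Fix $\eta$ so that $C\eta\le1/2$. The functions $\psi_i$ do not depend on the configuration, so the theorem follows.
\end{proof}

\section{Analysis in the two density regions}

Let $0<\beta<2$. Constants may now depend on $\beta$. When $\Lambda_\rho$ is rescaled to $\Lambda$, a potential $F(r^\beta)$ becomes $F(tr^\beta)$, and small $t$ corresponds to high density. We divide the values of $t$ into
\[
\mathcal R_a=\{0<t\le T\},\qquad\mathcal R_b=\{t\ge T\}.
\]
In $\mathcal R_a$ we combine Theorem \ref{T31} with positivity of the Fourier transform. In $\mathcal R_b$ the first shell dominates, and we use pointwise comparisons.

\subsection{Region $\mathcal R_a$: domination by a stretched exponential}

Put $J=p+5$. In this subsection we prove the following.

\begin{proposition}\label{P41}
Let $T>0$ and $0<\alpha\le1$. There are $c,C>0$ such that for $0<t\le T$ every admissible configuration satisfies
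\begin{equation}\label{margin}
\EE(e^{-tr^\beta})\ge c\,t\,\DD .
\end{equation}
Moreover, if $\varphi\in C^J[0,\infty)$ and $|\varphi^{(j)}(y)|\le e^{-\alpha y}$ for $0\le j\le J$, then
\begin{equation}\label{dom}
|\EE(\varphi(tr^\beta))|\le C\,\EE(e^{-tr^\beta}).
\end{equation}
\end{proposition}

We need a lemma that removes the long-range part of a potential. Its first step is the band-limited argument of \cite{Su}.

\begin{lemma}\label{L41}
Let $w$ be a continuous, rapidly decreasing radial function on $\R^d$, of class $C^J$ away from $0$. Suppose that $\widehat w\ge0$ and
\[
|\nabla^j(w-w(0))(x)|\le t|x|^{\beta-j}\qquad(0\le j\le J).
\]
If $\CC$ has the density of $\Lambda$, then $\EE(w)\ge-Ct\,\DD$.
\end{lemma}

\begin{proof}
Fix a radial Schwartz function $\chi$ such that $\widehat\chi\ge0$, $\widehat\chi=1$ near $0$, and $\widehat\chi$ vanishes on $\Lambda^*\setminus\{0\}$. For $h=\chi*w$, Poisson summation gives
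\[
E_h(\CC)=\rho\,\widehat h(0)-h(0)+\rho\sum_{\xi\in\Gamma^*\setminus\{0\}}\widehat h(\xi)\Big|\frac1N\sum_je^{2\pi i\xi\cdot x_j}\Big|^2 .
\]
The last sum is nonnegative, and it vanishes for $\Lambda$. Hence $\EE(\chi*w)\ge0$.

Next, $w-\chi*w$ is unchanged when a constant is added to $w$, so it is $O(t)$ for $|x|\le1/2$. Let $|x|\ge1/2$ and $j\le2$. In $\int\chi(y)\nabla^jw(x-y)\,dy$, expand $\nabla^jw$ about $x$ with a remainder of order $J-2$ on the set $|y|\le|x|/2$. On the complement use the rapid decay of $\chi$; note that $|x|^{\beta-2}$ is locally integrable. All moments of $\chi$ of positive order vanish, so
\[
|\nabla^j(w-\chi*w)(x)|\le Ct|x|^{\beta-J+2}\le Ct|x|^{-p-1}.
\]
Thus $\|w-\chi*w\|\le Ct$, and Proposition \ref{P32} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P41}]
Since $\beta<2$, we have
\begin{equation}\label{stable}
e^{-r^\beta}=\int_0^\infty e^{-sr^2}\mu(s)\,ds,
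\end{equation}
where $\mu$ is the one-sided stable density of index $\beta/2$. It is continuous and positive on $(0,\infty)$, and $\mu(s)\sim cs^{-1-\beta/2}$ at infinity \cite{Fe}. The corresponding density for $e^{-tr^\beta}$ is $t^{-2/\beta}\mu(st^{-2/\beta})$. It is at least $ct$ for $s\in[1,2]$ and $t\le T$. As $\EE(G_s)\ge0$ for all $s$, Theorem \ref{T31} gives \eqref{margin}.

Put $g(x)=e^{-|x|^\beta}$. Keeping only $s\ge1+|\xi|^2$ in the Fourier transform of \eqref{stable}, we get
\[
\widehat g(\xi)\ge c(1+|\xi|)^{-d-\beta}.
\]
To prove \eqref{dom} we may assume that $\varphi(0)=0$, after subtracting $\varphi(0)e^{-y}$ and dividing by $2$. Then $U(x)=\varphi(|x|^\beta)$ satisfies
\[
|\nabla^jU(x)|\le C|x|^{\beta-j}e^{-\alpha|x|^\beta/2}\qquad(0\le j\le J).
\]
Decompose $U$ smoothly into the shells $|x|\asymp2^i$ and integrate by parts. This gives
\[
|\widehat U(\xi)|\le C\sum_{i\in\Z}2^{i(d+\beta)}e^{-c2^{i\beta}}(1+2^i|\xi|)^{-J}\le C(1+|\xi|)^{-d-\beta}\le C_2\,\widehat g(\xi).
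\]
So the two functions $w_\pm=C_2e^{-t|x|^\beta}\pm\varphi(t|x|^\beta)$ have nonnegative Fourier transforms. They satisfy the hypothesis of Lemma \ref{L41} with $Ct$ in place of $t$. By that lemma and \eqref{margin},
\[
\EE(w_\pm)\ge-Ct\,\DD\ge-C\,\EE(e^{-tr^\beta}),
\]
which is \eqref{dom}.
\end{proof}

\subsection{Region $\mathcal R_b$: truncated powers}

Fix a smooth cutoff $0\le\zeta\le1$ with $\zeta=1$ on $[0,1+\varepsilon_0/4]$ and $\zeta=0$ on $[1+\varepsilon_0/2,\infty)$.

\begin{proposition}\label{P42}
There is $T>0$ with the following property. Let $n\ge4$ be an integer, let $\lambda>1$, and suppose that $n/\lambda\ge T$. Then $f(r)=(1-r^\beta/\lambda)_+^n$ satisfies
\[
\EE(f)\ge c\,|f'(1)|\,\DD
\]
for every admissible configuration.
\end{proposition}

\begin{proof}
Put $\varepsilon=2(\lambda-1)/(n\beta)\le2/(\beta T)$ and $u=r^2-1$. Normalize $f$ as
\[
F:=\frac{2f}{|f'(1)|}=\varepsilon\,\Psi(z),\qquad\Psi(z)=\Big(1-\frac zn\Big)_+^n,\qquad z=\frac{2(r^\beta-1)}{\beta\varepsilon}.
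\]
By concavity, $z\le u/\varepsilon$. The function $\Psi$ is convex and nonincreasing, and $\Psi''\ge\frac34e^{-2}>\frac1{10}$ on $(-\infty,2]$. Hence
\begin{equation}\label{tangent}
F\ge\varepsilon-u\quad\text{everywhere},\qquad F\ge\varepsilon-u+\frac{u^2}{20\varepsilon}\quad\text{for }u\le2\varepsilon .
\end{equation}
Also $|\Psi^{(j)}(z)|\le e^{-z/2}$ for $z\ge0$ and $j\le2$. So $\|(1-\zeta)F\|=o(1)$ as $\varepsilon\to0$, uniformly in $n$.

By Proposition \ref{P32} and \eqref{sigma}, there is a constant $K$ such that
\[
|\EE(-\zeta u)+2\sigma|\le K\DD_0\qquad\text{and}\qquad\sigma\le K\DD_0 .
\]

\emph{Case 1: $\sigma\le-K\DD_0$.} Then $\EE(-\zeta u)\ge|\sigma|\ge c\DD$. By \eqref{comp} and the first inequality of \eqref{tangent},
\[
\EE(F)\ge\EE(-\zeta u)+\varepsilon\EE(\zeta)+\EE((1-\zeta)F)\ge(c-o(1))\DD .
\]

\emph{Case 2: $|\sigma|\le K\DD_0$.} Then $\DD\le(1+K)\DD_0$. For a large parameter $\theta$, put
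\[
g=\theta^{-1}e^{-\theta u},\qquad h_*=\zeta g+\theta^{-1}h_0 .
\]
The function $g$ is a positive multiple of a Gaussian, and $\|(1-\zeta)g\|\le Ce^{-c\theta}$. By admissibility and Propositions \ref{P31} and \ref{P32},
\[
\EE(h_*)\ge c\theta^{-1}\DD_0-Ce^{-c\theta}\DD .
\]
Fix $\theta$ so large that $\EE(h_*)\ge c\DD$. We claim that for small $\varepsilon$,
\begin{equation}\label{minor}
\zeta F\ge h_*+\varepsilon\zeta .
\end{equation}
We check this on three intervals.
\begin{itemize}
\item For $u\le2\varepsilon$ we have $\zeta=1$ and $h_*\le-u+C_\theta u^2$. So \eqref{minor} follows from the second inequality of \eqref{tangent}.
\item For $u\ge2\varepsilon$ and $r\le1+\varepsilon_0/2$ we have $h_*\le\theta^{-1}(e^{-\theta u}-1+u^2/4)$. This bound is convex in $u$. It is at most $-\varepsilon$ at both ends of the interval when $\theta$ is large and $\varepsilon$ is small. So the right side of \eqref{minor} is nonpositive.
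\item For $r\ge1+\varepsilon_0/2$ the right side is $\theta^{-1}h_0\le0$.
\end{itemize}
Equality holds in \eqref{minor} at all distances of $\Lambda$. By \eqref{comp}, again $\EE(F)\ge(c-o(1))\DD$.

In both cases it suffices to take $T$ large.
\end{proof}

\subsection{Region $\mathcal R_b$: potentials with one well}

Fix $0<a<1$, and define
\[
B(t)=\frac{\kappa(e^{-tr^\beta})}{\kappa(e^{-atr^\beta})}>0,\qquad V_t^*(r)=e^{-tr^\beta}-B(t)e^{-atr^\beta}.
\]
Thus $\kappa(V_t^*)=0$. The first shell dominates both virials for large $t$, so
\begin{equation}\label{B}
B(t)=a^{-1}e^{-(1-a)t}\big(1+O(e^{-ct})\big).
\end{equation}
The next statement is of the type proved by Theil \cite{Th} in the plane.

\begin{proposition}\label{P43}
There is $T>0$ such that for $t\ge T$ every periodic configuration, of any density, satisfies
\[
\EE(V_t^*)\ge c\,e^{-t}\DD_0 .
\]
\end{proposition}

\begin{proof}
Put $W=e^tV_t^*$ and $z=t(r^\beta-1)$. By \eqref{B},
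\[
W=e^{-z}-\big(a^{-1}+O(e^{-ct})\big)e^{-az}.
\]
Hence $\omega:=-W(1)\to a^{-1}-1>0$, $W'(1)\to0$ and $\|(1-\zeta)W\|\to0$ as $t\to\infty$. Put $\widetilde W=W-W'(1)(r-1)$.

The limit profile $e^{-z}-a^{-1}e^{-az}$ has a unique minimum, at $z=0$, and this minimum is nondegenerate. The profile tends to $+\infty$ as $z\to-\infty$ and to $0$ as $z\to+\infty$. Therefore, for large $t$,
\[
\widetilde W+\omega\ge\min\{ct^2(r-1)^2,\ \omega/2\}\qquad(0\le r\le2),
\]
and $\widetilde W\to\infty$ uniformly on $[0,1-\varepsilon_0/2]$. So $\widetilde W\ge\omega h_0$ on $[0,1+\varepsilon_0/2]$. Since $h_0\le0$ wherever $\zeta<1$, it follows that $\zeta\widetilde W\ge\omega h_0$ everywhere. Equality holds at all distances of $\Lambda$. By \eqref{comp} and Proposition \ref{P31}, $\EE(\zeta\widetilde W)\ge c\DD_0$.

The remainder $h=W-\zeta\widetilde W$ satisfies $\|h\|\to0$. It also satisfies $\kappa(h)=0$, because $\kappa(W)=0$ and $\widetilde W'(1)=0$. By Proposition \ref{P32}, $|\EE(h)|\le o(1)\DD_0$.
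\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T2}}

\noindent\textbf{Proof of Theorem \ref{T1}.}

\emph{Case 1: $\beta<2$, periodic configurations.} Take $T$ from Proposition \ref{P42}. For $n\ge4J$ put
\[
\varphi_n(y)=(1-y/n)_+^n-e^{-y}.
\]
The $j$-th derivative of the first term is $(-1)^j(1+O(1/n))(1-y/n)_+^{n-j}$ for $j\le J$. We use Taylor's formula for $y\le\sqrt n$, and the bound $(1-y/n)_+^{n-j}\le e^{-3y/4}$ for $y\ge\sqrt n$. This gives
\[
|\varphi_n^{(j)}(y)|\le\frac Cn(1+y^2)e^{-3y/4}\le\frac Cne^{-y/2}\qquad(0\le j\le J).
\]
By Proposition \ref{P41}, we can fix $n\ge\max(4J,T)$ such that
\[
|\EE(\varphi_n(tr^\beta))|\le\tfrac12\EE(e^{-tr^\beta})\qquad(0<t\le T).
\]
Put $k=n+1$.

Rescale so that $\Lambda_\rho=\Lambda$; this preserves $k$-monotonicity. Let $\CC$ be periodic of the same density, so that it is admissible by Theorem A. Consider $f_\lambda(r)=(1-r^\beta/\lambda)_+^n$, and put $t=n/\lambda$.
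\begin{itemize}
\item If $\lambda\le1$, then $E_{f_\lambda}(\Lambda)=0\le E_{f_\lambda}(\CC)$.
\item If $\lambda>1$ and $t\ge T$, Proposition \ref{P42} gives $\EE(f_\lambda)\ge c|f_\lambda'(1)|\DD$.
\item If $\lambda>1$ and $t\le T$, then $f_\lambda=e^{-tr^\beta}+\varphi_n(tr^\beta)$. So $\EE(f_\lambda)\ge ct\DD$ by \eqref{margin}.
\end{itemize}
Integrating against the measure $\gamma$ of \eqref{W} gives $E_V(\CC)\ge E_V(\Lambda)$. If $0<E_V(\Lambda)<\infty$, then $\gamma((1,\infty))>0$. Equality then forces $\DD=0$, so $\CC$ is isometric to $\Lambda$.

\emph{Case 2: $\beta<2$, general configurations.} By \eqref{W} and Fatou's lemma it suffices to treat $V=f_\lambda$, whose range is $\ell=\lambda^{1/\beta}$. Let $\CC$ have density $\rho$, and fix $L>0$.

Cover $B_R$ by $M=(1+o(1))|B_R|L^{-d}$ disjoint cubes of side $L$. Move the part of $\CC\cap B_R$ in each cube to the centre of its own cube of side $L+\ell$. Put these $M$ cubes in a row and repeat the row periodically.

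Different cubes no longer interact, and $V\ge0$, so the energy per particle has not increased. The density of the new periodic configuration tends to $\rho\,(L/(L+\ell))^d$ as $R\to\infty$. Apply Case 1, and let $R\to\infty$ and then $L\to\infty$. The conclusion follows because $E_V(\Lambda_\rho)$ is continuous in $\rho$.

\emph{Case 3: $\beta=2$.} Let $n>d$ and $V_R(r)=(1-r^2/R^2)_+^n$. This is an $(n+1)$-monotone function of $r^2$, and
\[
\widehat{V_R}(\xi)=c\,R^d(R|\xi|)^{-n-d/2}J_{n+d/2}(2\pi R|\xi|).
\]
Take a lattice $L$ with the density of $\Lambda$ such that $L^*$ has a shorter nonzero vector than $\Lambda^*$. By Poisson summation and the asymptotics of the Bessel function,
\[
E_{V_R}(L)-E_{V_R}(\Lambda)=c\,R^{(d-1)/2-n}\big(\Xi(R)+O(1/R)\big),
\]
where, for a constant $\vartheta$,
\[
\Xi(R)=\Big(\sum_{\xi\in L^*\setminus\{0\}}-\sum_{\xi\in\Lambda^*\setminus\{0\}}\Big)\frac{\cos(2\pi R|\xi|-\vartheta)}{|\xi|^{\,n+(d+1)/2}} .
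\]
The series converges absolutely. So $\Xi$ is almost periodic with mean zero, and it is not identically zero. Hence $\liminf_{R\to\infty}\Xi(R)<0$, and $L$ has lower energy than $\Lambda$ for some $R$. Since $n$ is arbitrary, no finite order of monotonicity suffices. \qed

\medskip
\noindent\textbf{Proof of Corollaries \ref{C1} and \ref{C2}.}
Corollary \ref{C1} is the case $\beta=1$ of Theorem \ref{T1}. The potential in Corollary \ref{C2} equals
\[
\varepsilon\,\Gamma(s)r^{-2s}+\operatorname{Re}\big(\Gamma(s+i\nu)r^{-2s-2i\nu}\big).
\]
The factor $|\Gamma(s+i\nu)|$ decays exponentially in $\nu$, while $k$ differentiations produce only a factor $O(\nu^k)$. So for large $\nu$ the first term determines the signs of $V,V',\dots,V^{(k)}$, and Corollary \ref{C1} applies. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
After rescaling $\Lambda_\rho$ to $\Lambda$, the potential becomes
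\[
V_t(r)=e^{-tr^\beta}-be^{-atr^\beta},
\]
where $t$ is the $\beta$-th power of the minimal distance of $\Lambda_\rho$. Take $T$ from Proposition \ref{P43}. Let $C$ be the constant in \eqref{dom} for this $T$ and $\alpha=a$. Choose $b_0<B(T)$ with $Cb_0\le1/2$.

Let $0<b\le b_0$. By \eqref{B} there is a smallest $t_*>T$ with $B(t_*)=b$. Let $\rho_*$ be the corresponding density.

\emph{Case 1: $t\le T$.} Proposition \ref{P41} gives $\EE(V_t)\ge\frac12\EE(e^{-tr^\beta})\ge ct\DD$.

\emph{Case 2: $T\le t\le t_*$.} Here $b\le B(t)$, and
\[
V_t=\frac b{B(t)}V_t^*+\Big(1-\frac b{B(t)}\Big)e^{-tr^\beta}.
\]
The second term has nonnegative excess by \eqref{stable} and Theorem A. The first has positive excess unless $\DD_0=0$, by Proposition \ref{P43}. Together with Case 1, this proves the assertion for $\rho\ge\rho_*$.

\emph{Case 3: $\rho<\rho_*$.} We have $V_{t_*}=V_{t_*}^*$. By Proposition \ref{P43}, $\Lambda_{\rho_*}$ is the unique minimizer of $E_V$ among periodic configurations of all densities. So $E_V(\CC)>E_V(\Lambda_{\rho_*})$ whenever $\CC$ has density $\rho$.

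Conversely, cut a cube of side $L$ out of $\Lambda_{\rho_*}$, and repeat it along a cubic lattice whose spacing gives density $\rho$. Since $V$ decays rapidly, the energy of this configuration tends to $E_V(\Lambda_{\rho_*})$ as $L\to\infty$. \qed

\end{document}
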